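\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{automata,arrows}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\Occ}{\mathsf{Occ}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\card}{\mathsf{card}\,}
\newcommand{\bsigma}{\bar{\sigma}}
\newcommand{\trho}{\tilde{\rho}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{pb}{Problem}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\title{A Direct Proof of $\NP$-Completeness for SPEs in Parity Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brice, Raskin and van den Bogaard proved that it is $\NP$-complete to decide whether a multiplayer parity game has a subgame-perfect equilibrium (SPE) whose payoff lies between two given thresholds.
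Their upper bound goes through the fixed points of the negotiation function, auxiliary zero-sum games, and a theorem on memoryless strategies.
We give a short proof that needs none of these: we take an arbitrary SPE and shrink it.
First, we make the reaction to a deviation depend only on the edge along which it occurs.
Second, we replace the few plays that remain by short lassos.
The result is an SPE with the same payoff and polynomial memory, which can be guessed and checked.
The only outside result we use is the $\NP$-hardness of \textsc{Sat}.
\end{abstract}

\section{Introduction}

In a \emph{Nash equilibrium}, no player gains by changing strategy alone.
When a game unfolds over time, such an equilibrium may rest on threats that nobody would want to carry out.
A \emph{subgame-perfect equilibrium} (SPE) excludes them, by requiring that the strategies still form a Nash equilibrium after every history.

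We consider turn-based games on finite graphs in which each player has a parity objective.
These games always have SPEs~\cite{Umm06}, so the algorithmic question is whether they have a suitable one.
The \emph{SPE constrained existence problem} asks for an SPE in which some specified players win and some others lose.
It was known to be $\NP$-hard and solvable in exponential time~\cite{GU08}, until Brice, Raskin and van den Bogaard showed that it is $\NP$-complete~\cite{BRV22}.

Two things stand between an SPE and a short certificate.
The SPE may react to deviations in infinitely many different ways, and each reaction is an infinite play.
Both have to be made finite without helping a player who deviates infinitely often.
The existing proof does so after translating the question into zero-sum games.
Here we do it on the equilibrium itself.

\paragraph*{Main contributions}

We give an elementary proof of the $\NP$-completeness theorem of~\cite{BRV22} (Theorem~\ref{thm_main}), with no restriction on the players, the colors, the thresholds or the memory of the strategies.

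We view a strategy profile as a possibly infinite machine, in which each state has one prescribed transition and the other transitions are deviations.
The key observation is that all the deviations along a given edge of the game can be redirected to a single, well-chosen state (Lemma~\ref{lm_merge}).
This changes no prescribed play, and it changes the options of only one player, so only one parity condition has to be examined.
Once every edge has been treated, the profile consists of one initial play and at most one play per edge.
Shortening those plays gives an SPE with polynomial memory (Theorem~\ref{thm_small}), and that SPE is the certificate.

\paragraph*{Related works}

The proof in~\cite{BRV22} relies on two theorems from~\cite{BRV21}.
One characterizes SPE outcomes by the fixed points of the negotiation function.
The other computes that function by an infinite zero-sum game, which goes back to Flesch and Predtetchinski~\cite{FP17}.
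That game is then shown to be equivalent to a finite one, a theorem of Kopczy\'nski~\cite{Kop06} provides memoryless strategies there, and those strategies are verified on a deviation graph.
The later accounts that we know of follow the same route~\cite{Bri26a,Bri26b}.
In our proof, Lemmas~\ref{lm_machine} and~\ref{lm_merge} take the place of the negotiation function, of both auxiliary games, and of the three imported theorems.
The other results of~\cite{BRV22}, such as those on the negotiation function itself, are outside the scope of this paper.

Several of our ingredients have clear ancestors.
Restarting a fixed punishment after each deviation is the idea behind Abreu's simple penal codes for discounted repeated games~\cite{Abr88}.
On graphs, Brihaye, Bruy\`ere, Goeminne and Raskin~\cite{BBGR18} use certificates made of polynomially many lassos for \emph{weak} SPEs, where a player deviates only finitely often.
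Our certificate has the same shape as theirs, and as the reduced strategies of~\cite{BRV22}; what is new is the way it is obtained.

The proof of Lemma~\ref{lm_merge} cuts a path at its returns to one vertex, a device familiar from the study of memoryless strategies~\cite{GZ04,Kop06}.
Lemma~\ref{lm_lasso} is a one-sided variant of the lemma on reduced plays in~\cite{BRV22}.
A polynomial-time check for finite-memory SPEs already appears in~\cite{BRV23}.
The hardness reduction is that of~\cite{GU08}, in the form given in~\cite{BRV22}.
We prove everything that we use from these works.

\paragraph*{Structure of the paper}

Section~\ref{sec_background} fixes the definitions.
Section~\ref{sec_machines} describes SPEs by machines, and merges their deviations.
Section~\ref{sec_algo} makes the machines small, and derives the upper bound.
Section~\ref{sec_lower} proves the lower bound and concludes.

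\section{Background} \label{sec_background}

\begin{defi}[Parity game]
A \emph{parity game} $G$ consists of a finite set $\Pi$ of players, a finite directed graph $(V,E)$ in which every vertex has a successor, an initial vertex $v_0$, a partition $(V_i)_{i \in \Pi}$ of $V$, and a color function $\kappa_i : V \to \N$ for each player $i$.
Player $i$ \emph{controls} the vertices of $V_i$.
We write $n = \card V$.
\end{defi}

\begin{defi}[Play, history, payoff]
\emph{Plays} are the infinite paths of $(V,E)$, and \emph{histories} are its nonempty finite paths.
The set of vertices that occur in a path $\rho$ is $\Occ(\rho)$, and the set of those that occur infinitely often is $\Inf(\rho)$.
Player $i$ \emph{wins} the play $\rho$, written $\mu_i(\rho) = 1$, if $\min \kappa_i(\Inf(\rho))$ is even.
Otherwise, player $i$ \emph{loses} it and $\mu_i(\rho) = 0$.
The tuple $\mu(\rho) = (\mu_i(\rho))_{i \in \Pi}$ is the \emph{payoff} of $\rho$.
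\end{defi}

\begin{defi}[Strategy, SPE]
A \emph{strategy} $\sigma_i$ for player $i$ maps each history that starts in $v_0$ and ends in $V_i$ to a successor of its last vertex.
A \emph{strategy profile} $\bsigma$ consists of one strategy per player, and we see it as a single function on the histories from $v_0$.
The play that begins with such a history $h$ and then follows $\bsigma$ is written $\langle \bsigma \rangle_h$, and $\langle \bsigma \rangle_{v_0}$ is the \emph{outcome} of $\bsigma$.

The profile $\bsigma$ is a \emph{subgame-perfect equilibrium} if, for every history $h$ from $v_0$, every player $i$ and every strategy $\sigma'_i$, we have
\[
\mu_i(\langle \bsigma_{-i}, \sigma'_i \rangle_h) \leq \mu_i(\langle \bsigma \rangle_h),
\]
where $(\bsigma_{-i}, \sigma'_i)$ is $\bsigma$ with $\sigma_i$ replaced by $\sigma'_i$.
\end{defi}

\begin{pb}[SPE constrained existence problem]
The input is a parity game and two tuples $\bar{x}, \bar{y} \in \{0,1\}^\Pi$.
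The question is whether some SPE has an outcome $\rho$ with $\bar{x} \leq \mu(\rho) \leq \bar{y}$, componentwise.
\end{pb}

Payoffs depend only on the set $\Inf(\rho)$, so finite prefixes never matter.
We need one more fact about parity objectives.

\begin{itemize}
\item[(P)] \emph{Cut a play into infinitely many finite pieces, where consecutive pieces may share an endpoint.
If the least color of player $i$ is even in every piece, then $i$ wins.
If it is odd in every piece, then $i$ loses.}
\end{itemize}

Indeed, some late piece contains the least color that is seen infinitely often, and contains no smaller one.

\section{Machines in parity games} \label{sec_machines}

\subsection{Machines, stability, and link with SPEs}

\begin{defi}[Machine]
A \emph{machine} is a possibly infinite directed graph, whose nodes and arcs are called \emph{states} and \emph{transitions}, with the following data.
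\begin{itemize}
\item Each state is labelled by a vertex of $G$, and there is an initial state $q_0$, labelled $v_0$.
\item A state labelled $u$ has exactly one outgoing transition for each edge $uv \in E$.
This transition leads to a state labelled $v$, and we say that it goes \emph{along} $uv$.
\item One outgoing transition of each state is \emph{prescribed}.
The others are \emph{deviations} of the player who controls the label of that state.
\end{itemize}
\end{defi}

We read the paths of a machine through their labels.
Thus, states have colors, paths have sets $\Occ$ and $\Inf$ of vertices, and infinite paths are won or lost by each player.
We write $\rho^q$ for the play read by following the prescribed transitions from the state $q$.
The \emph{outcome} of the machine is $\rho^{q_0}$.

\begin{defi}[Stability]
A state $q$ is \emph{$i$-losing} if player $i$ loses $\rho^q$.
An \emph{$i$-path} is a path that contains no deviation of a player other than $i$.
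A machine is \emph{stable} if, for each player $i$, every infinite $i$-path from an $i$-losing state is lost by $i$.
\end{defi}

An $i$-path can be stopped at any state and continued with prescribed transitions.
This gives the following closure property.

\begin{itemize}
\item[(C)] \emph{In a stable machine, an $i$-path from an $i$-losing state visits only $i$-losing states.}
\end{itemize}

\begin{lm} \label{lm_machine}
A play is the outcome of an SPE if and only if it is the outcome of a stable machine.
\end{lm}

\begin{proof}
In a machine, each history $h$ from $v_0$ is read on a unique path from $q_0$.
Let $q(h)$ be the last state of that path, and let $\bsigma(h)$ be the label of the prescribed successor of $q(h)$.
After $h$, the profile $\bsigma$ continues with $\rho^{q(h)}$.
The continuations that player $i$ can produce against $\bsigma_{-i}$ are exactly those read on the infinite $i$-paths from $q(h)$.
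Hence $\bsigma$ is an SPE if and only if the stability condition holds at all the states $q(h)$.
In particular, a stable machine defines an SPE with the same outcome.

Conversely, every profile $\bsigma$ is defined in this way by its tree of histories.
The states are the histories from $v_0$, labelled by their last vertex, and the transition from $h$ to $hv$ is prescribed when $v = \bsigma(h)$.
All the states of this machine have the form $q(h)$, so it is stable when $\bsigma$ is an SPE.
\end{proof}

\subsection{One reaction per edge}

We now want all the deviations along an edge to have the same target.
It is not enough to choose a target from which the deviating player loses.

\begin{ex} \label{ex_choice}
In Figure~\ref{fig_ex}, player $1$ controls the round vertices and wins if $a$ is visited infinitely often.
Player $2$ controls $v$ and wins every play.
Suppose that player $1$ always goes from $u$ to $s$, and that player $2$ goes to $a$ on the first visit to $v$, and to $u$ on later visits.
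Player $1$ loses in every subgame whatever she does, so this is an SPE.
In its tree of histories, let us redirect all the deviations along the edge $uv$ to one state.
If we choose the history $uv$, then player $1$ can produce the play $(uva)^\omega$ and win.
If we choose the history $uvuv$, then the machine remains stable.
\end{ex}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[->,>=latex,initial text={},every node/.style={scale=0.8}]
\node[state] (s) at (-2,0) {$s$};
\node[state,initial above] (u) at (0,0) {$u$};
\node[state,rectangle] (v) at (2.6,0) {$v$};
\node[state] (a) at (1.3,-1.3) {$a$};
\path (u) edge (s);
\path (s) edge[loop left] (s);
\path (u) edge[bend left=15] (v);
\path (v) edge[bend left=15] (u);
\path (v) edge (a);
\path (a) edge (u);
\end{tikzpicture}
\caption{The game of Example~\ref{ex_choice}.}
\label{fig_ex}
\end{figure}

A good target always exists: otherwise, the deviating player could already win in the original machine, by going from one bad target to the next.

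\begin{lm} \label{lm_merge}
Let $\M$ be a stable machine that has a deviation along the edge $uv$.
There is a state $t$, labelled $v$, such that $\M$ remains stable when all the deviations along $uv$ are redirected to $t$.
\end{lm}

\begin{proof}
Let $i$ be the player who controls $u$.
Only deviations of $i$ are redirected.
Hence the plays $\rho^q$, the losing states of each player, and the $j$-paths for $j \neq i$ do not change, and we only have to consider player $i$.
Let $X$ be the set of $i$-losing states labelled $v$.
If $X$ is empty, then by (C) no $i$-path from an $i$-losing state takes a deviation along $uv$, and any state labelled $v$ will do.
So assume that $X$ is not empty.

\emph{Choice of $t$.}
A \emph{return} is a finite $i$-path of $\M$, with at least one transition, that starts and ends in $X$.
Call it even or odd according to the least color of player $i$ on it.
If an even return started from every state of $X$, we could chain even returns forever.
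By (P), this would give an $i$-path from an $i$-losing state that is won by $i$, contradicting stability.
So we can choose $t \in X$ such that every return from $t$ is odd.

\emph{Stability.}
In the new machine, let $\pi$ be an infinite $i$-path from an $i$-losing state.
If $\pi$ takes no redirected transition, then it is an $i$-path of $\M$.
If it takes a last one, then the rest of $\pi$ is an $i$-path of $\M$ from the $i$-losing state $t$.
In both cases, player $i$ loses $\pi$ because $\M$ is stable.

Otherwise, cut $\pi$ at the target of each redirected transition, and drop the initial piece.
Each remaining piece starts from $t$, and only its last transition is a redirected one.
Give that transition its former target back.
We obtain an $i$-path of $\M$ from $t$ with the same labels, and it ends in $X$ by (C).
It is a return from $t$, so it is odd.
By (P), player $i$ loses $\pi$.
\end{proof}

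Call a machine \emph{simple} if any two deviations along the same edge have the same target.
Lemma~\ref{lm_merge} affects neither the outcome nor the deviations along other edges.
Starting from Lemma~\ref{lm_machine} and treating the edges one after the other, we therefore obtain the following.

\begin{lm} \label{lm_simple}
Every SPE outcome is the outcome of a simple stable machine. \qed
\end{lm}

\section{Algorithm} \label{sec_algo}

\subsection{Short lassos and small machines}

A simple machine is in effect a finite list of plays, which we now shorten.
The shortened play must offer no new way to deviate, so we keep track of the vertices seen before each move.

\begin{lm} \label{lm_lasso}
For every play $\rho$, there is a play $\trho = hc^\omega$ from the same vertex, with $|hc| \leq 2n^2$, such that:
\begin{itemize}
\item[(a)] $\Inf(\trho) = \Inf(\rho)$;
\item[(b)] for every $k$, there is $\ell$ with $\trho_k \trho_{k+1} = \rho_\ell \rho_{\ell+1}$ and $\Occ(\trho_0 \dots \trho_k) = \Occ(\rho_0 \dots \rho_\ell)$.
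\end{itemize}
\end{lm}

\begin{proof}
Let $H$ be the graph whose nodes are the pairs $z_\ell = (\rho_\ell, \Occ(\rho_0 \dots \rho_\ell))$, and whose arcs are the $z_\ell z_{\ell+1}$, for $\ell \in \N$.
The second components form a chain of at most $n$ sets, so $H$ has at most $n^2$ nodes.
The nodes that occur infinitely often in $z_0 z_1 \dots$ form the set $K = \Inf(\rho) \times \{\Occ(\rho)\}$.
It has at most $n$ nodes, and each of them can reach each of them by a nonempty path inside $K$, hence by one with at most $n$ arcs.

Follow a shortest path from $z_0$ to $K$, then repeat forever a closed walk inside $K$ that visits all of $K$ and has between $1$ and $n^2$ arcs.
The first components form a play $\trho$ of the required size, which satisfies (a).
Each arc of $H$ updates the second component by adding the vertex that it enters.
Hence the node at position $k$ of our walk is $(\trho_k, \Occ(\trho_0 \dots \trho_k))$.
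The arc taken from that node is $z_\ell z_{\ell+1}$ for some $\ell$, which gives (b).
\end{proof}

\begin{thm} \label{thm_small}
For every SPE outcome $\rho$, there is a stable machine with at most $2n^2(\card E + 1)$ states whose outcome has the same payoff as $\rho$.
\end{thm}

\begin{proof}
By Lemma~\ref{lm_simple}, let $\M$ be a simple stable machine with outcome $\rho$.
When $\M$ has deviations along the edge $uv$, let $t_{uv}$ be their common target.
We call \emph{roots} the state $q_0$ and the states $t_{uv}$.
There are at most $\card E + 1$ of them.

\emph{Construction.}
We build a machine $\tM$.
For each root $r$, take the lasso $hc^\omega$ that Lemma~\ref{lm_lasso} gives for $\rho^r$.
Create one state for each position of $hc$, labelled by the vertex at that position, and call the first one $\tilde{r}$.
Prescribed transitions lead from each position to the next, and from the last one back to the beginning of $c$.
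The initial state is $\tilde{q}_0$.

From each state labelled $u$, along each edge $uv$ that its prescribed transition does not use, add a deviation to $\tilde{t}_{uv}$.
The root $t_{uv}$ does exist: by (b), some state of $\M$ has the same label and the same prescribed edge, so it has a deviation along $uv$.
The machine $\tM$ has the announced size, and by (a) its outcome has the same payoff as $\rho$.

\emph{Stability.}
Let $\pi$ be an infinite $i$-path of $\tM$ from an $i$-losing state, and let $r_0$ be the root whose lasso contains that state.
By (a), the root $r_0$ is $i$-losing in $\M$.
After prepending prescribed transitions, we may assume that $\pi$ starts from $\tilde{r}_0$.
The deviations of $\pi$ separate it into blocks, which start from states $\tilde{r}_0, \tilde{r}_1, \dots$ and use only prescribed transitions.
We imitate these blocks in $\M$.

A finite block from $\tilde{r}_j$ is followed by a deviation of $i$ along some edge $uv$, with $r_{j+1} = t_{uv}$.
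By (b), some path of prescribed transitions from $r_j$ in $\M$ has the same set of labels as the block, and ends in a state with the same label and the same prescribed edge.
From that state too, the transition along $uv$ is a deviation of $i$, and it leads to $r_{j+1}$.
If there is a last, infinite block, from $\tilde{r}_j$, we imitate it by following the prescribed transitions forever from $r_j$.
By (a), this preserves its set $\Inf$.

Together, these paths form an infinite $i$-path of $\M$ from $r_0$, with the same set $\Inf$ as $\pi$.
Player $i$ loses it because $\M$ is stable, and therefore loses $\pi$.
\end{proof}

\subsection{Upper bound}

\begin{lm} \label{lm_upper}
The SPE constrained existence problem in parity games belongs to $\NP$.
\end{lm}

\begin{proof}
Guess a machine with at most $2n^2(\card E + 1)$ states, and accept if it is stable and the payoff of its outcome lies between $\bar{x}$ and $\bar{y}$.
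This procedure is sound by Lemma~\ref{lm_machine}, and complete by Theorem~\ref{thm_small}.

Both checks take polynomial time.
Each payoff $\mu(\rho^q)$ is found by following the prescribed transitions from $q$ until a state repeats.
To test stability for player $i$, delete the deviations of the other players, and keep only the states that are then reachable from an $i$-losing state.
Stability fails for $i$ exactly when $i$ wins some infinite path of the remaining graph.
This happens if and only if some state of even color, for $\kappa_i$, lies on a cycle with no smaller color.
One reachability test per state decides it.
\end{proof}

\section{Matching lower bound} \label{sec_lower}

We use the game from~\cite{GU08,BRV22}, and analyze it directly from the definition of SPEs.

\begin{defi}[The game $G_\varphi$]
Let $\varphi = \bigwedge_{j \in \Z/m\Z} C_j$ be a conjunction of $m \geq 1$ nonempty clauses.
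The game $G_\varphi$ has a player called \emph{Solver}, and one player for each literal over the variables of $\varphi$.
\begin{itemize}
\item Solver controls one vertex $C_j$ per clause, and a vertex $\bot$ whose only edge is a loop.
The initial vertex is $C_0$.
\item For each literal $L$ of $C_j$, player $L$ controls a vertex $(C_j, L)$.
It has an edge from $C_j$, and edges to $C_{j+1}$ and to $\bot$.
\item All colors are $2$, with two exceptions.
The vertex $\bot$ has color $1$ for Solver, and each vertex $(C_j, L)$ has color $1$ for the opposite literal $\overline{L}$.
\end{itemize}
\end{defi}

\begin{lm} \label{lm_lower}
The formula $\varphi$ is satisfiable if and only if $G_\varphi$ has an SPE whose outcome is won by Solver.
\end{lm}

\begin{proof}
Let $\rho$ be an SPE outcome won by Solver.
It avoids $\bot$, so it visits every clause infinitely often.
Hence the set $T$ of the literals that control a vertex of $\Inf(\rho)$ meets every clause.
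Each $L \in T$ could win by moving to $\bot$, so $L$ wins $\rho$, which means that $\overline{L} \notin T$.
Thus some valuation makes all of $T$ true, and it satisfies $\varphi$.

Conversely, fix a valuation that satisfies $\varphi$.
Let Solver always choose a true literal, let true literals always move to the next clause, and let false literals always move to $\bot$.
Solver wins the outcome of this profile.
Now consider any subgame.
The profile either leads to $\bot$ or visits no vertex of a false literal, so all true literals win.
A false literal wins if the subgame starts from one of its vertices, and otherwise never gets to move.
Solver loses only if the subgame starts from $\bot$ or from a vertex of a false literal, and then she cannot avoid $\bot$.
No player can gain by deviating, so the profile is an SPE.
\end{proof}

\begin{thm}[Brice, Raskin and van den Bogaard~\cite{BRV22}] \label{thm_main}
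For parity games, the SPE constrained existence problem is $\NP$-complete.
\end{thm}

\begin{proof}
Membership is Lemma~\ref{lm_upper}.
For hardness, map a formula $\varphi$ to the game $G_\varphi$, with $\bar{x}$ equal to $1$ for Solver and to $0$ for the other players, and $\bar{y}$ equal to $1$ everywhere.
By Lemma~\ref{lm_lower}, this is a polynomial-time reduction from \textsc{Sat}.
\end{proof}

\end{document}
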